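# A one-lemma proof of the Frobenius theorem for continuous bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luzzatto, Türeli and War proved that an asymptotically involutive continuous tangent bundle is integrable, and that an integrable, exterior regular one is uniquely integrable. We prove both statements in full generality in about a page. Both follow from one Gronwall inequality with two terms. The first term vanishes in the existence proof, and the second vanishes in the uniqueness proof.

## 1. The theorem

Let $U\subset\mathbb R^m\times\mathbb R^n$ be open, with coordinates $(x,y)$. Put $\pi(x,y)=x$ and $Y=\ker\pi$. All norms are Euclidean norms or the associated operator norms. A *bundle* means a rank $m$ subbundle of $TU$ transverse to $Y$. Locally, every tangent subbundle of a manifold has this form.

An *integral manifold* of a continuous bundle $E$ is a $C^1$ submanifold $W$ with $T_pW=E_p$ for all $p\in W$. The bundle is *integrable* if an integral manifold passes through every point. It is *uniquely integrable* if, in addition, the intersection of any two integral manifolds is open in both.

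An *approximation* of $E$ consists of the following data.

* A sequence of $C^1$ bundles $E^k$ converging uniformly in angle to $E$.
* For each $k$, a finite family of *frames* whose open domains cover $U$. A frame is an $\mathbb R^n$-valued $C^1$ one-form $A$ with $\ker A_p=E^k_p$. We write $A_p^{-1}$ for the inverse of $A_p|_Y$. Any two frames $A,A'$ of the family must be *compatible*: $\|A'_pA_p^{-1}\|=1$ wherever both are defined.

The frames need not converge or stay bounded as $k\to\infty$. Taking suprema over all frames $A$ of the $k$-th family and all points $p$ of their domains, set

$$
N_k=\sup\|A_p^{-1}\|,\qquad K_k=\sup\big\|dA_p|_{E^k_p\times E^k_p}\big\|,\qquad \delta_k=\sup\big\|A_p|_{E_p}\big\|,
$$

$$
M_k=\sup\big\{|dA_p(A_p^{-1}w,v)| : v\in E^k_p,\ w\in\mathbb R^n,\ |v|=|w|=1\big\}.
$$

**Theorem** (Luzzatto–Türeli–War [1, Main Theorem]). *Let $E$ be a continuous bundle.*

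**(a)** *Suppose $E$ is asymptotically involutive, that is, $K_kN_ke^{\varepsilon M_k}\to0$ for some approximation and some $\varepsilon>0$. Then $E$ is integrable.*

**(b)** *Suppose $E$ is exterior regular, that is, $\delta_kN_ke^{\varepsilon M_k}\to0$ for some approximation and some $\varepsilon>0$. Then the intersection of any two integral manifolds is open in both. In particular, if $E$ is integrable, it is uniquely integrable.*

The approximations in (a) and (b) may be different.

**A misprint in [1].** The displayed definition of $M_k$ in [1, §1.5] has $v\in E$ where we have $v\in E^k$. The version above is the one that [1] describes (§1.7), proves (§§2–3) and applies (§4.1). In corank one the difference is immaterial. In higher corank the correction is necessary: the Appendix shows that with $v\in E$ both (a) and (b) are false.

### Previous results

The theorem contains Frobenius' theorem for $C^1$ bundles and Peano's existence theorem. Earlier extensions of Frobenius' theorem treat forms with a continuous exterior derivative (Hartman [4, Ch. VI]) and Lipschitz bundles (Simić [5], Rampazzo [6]). Yao [7] later treated log-Lipschitz bundles. A version of the theorem in corank one and dimension at most three was proved in [2].

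The only proof of the full theorem that I know of is the original one, [1, §§2–3]. It uses four propositions and eight lemmas.

* For existence, it composes $m$ coordinate flows and expands their failure to commute as a sum of transported Lie brackets. It bounds the transport using Stokes' theorem and products of fundamental matrices along the cover. It then proves a compactness statement for submanifolds.
* For uniqueness, it reduces to single vector fields and builds flow boxes of uniform size for their approximations. From these it constructs closed one-forms, and it applies Stokes' theorem to a loop bounded by two integral curves and a transversal.

### What is new

The contribution is the proof in §2. It uses one construction for both parts: lift the rays from a point to curves tangent to $E^k$. This gives the graph of a function $u_k$. One lemma then shows that $u_k$ almost solves the differential equation of $E$ under hypothesis (a), and is close to every exact solution under hypothesis (b).

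No composed flows, Lie brackets, Stokes' theorem, flow boxes or auxiliary closed forms are needed. The cover is dealt with in one line. Beyond calculus, we use only the Arzelà–Ascoli theorem and the fact that solutions of a $C^1$ ordinary differential equation depend in a $C^1$ way on initial data and parameters. As a by-product we get an explicit rate, (5), at which $u_k$ converges to the integral manifold.

The ingredients are classical. Integration along rays is Mayer's method for the smooth Frobenius theorem; see [8, (10.9.4)]. Vrabel [9, Lemma 3.2] uses it for almost involutive bundles of corank one, with constants depending on derivative bounds that are unavailable here. Controlling a flow by the exterior derivative of annihilating forms is an idea of Hartman [3, 4], refined in [1]. The interpolation used for (b) is the one behind the Alekseev–Gröbner formula [10, Theorem I.14.5].

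## 2. The proof

### Setup

Two frames of the same family satisfy $A'=A'A^{-1}A$, since the two sides agree on $E^k$ and on $Y$. Compatibility gives $|A'v|\le|Av|$, and by symmetry

$$
|Av|\ \text{ does not depend on the choice of frame.}\tag{1}
$$

Both assertions are local, so we work near an arbitrary point of $U$, translated to $0$. Decreasing $\varepsilon$ preserves the hypotheses. We may therefore assume that the closed ball $B$ of radius $\varepsilon$ about $0$ lies in $U$.

The spaces $E_p$ and $E^k_p$ are the graphs of linear maps $a(p),a_k(p):\mathbb R^m\to\mathbb R^n$. Here $a$ is continuous, $a_k$ is $C^1$, and $a_k\to a$ uniformly on $B$. The graph of a $C^1$ map $u$ is an integral manifold of $E$ exactly when $Du(x)=a(x,u(x))$. Put

$$X(p)\xi=(\xi,a(p)\xi),\qquad X_k(p)\xi=(\xi,a_k(p)\xi),$$

and choose $L$ such that $\|X\|\le L$ and $\|X_k\|\le L$ on $B$ for all $k$.

Suppose that $p\in B$ and $\xi\in\mathbb R^m$ satisfy

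$$
|p|+L|\xi|<\varepsilon.\tag{2}
$$

The solution of $\dot q=X_k(q)\xi$ with $q(0)=p$ has speed at most $L|\xi|<\varepsilon$ while it is in $B$. By (2), it exists and stays in the interior of $B$ for $0\le t\le1$. We call it the *lift* of $(p,\xi)$. It is tangent to $E^k$, it is $C^1$ in $(t,p,\xi)$, and $\pi q(t)=\pi p+t\xi$.

In particular, for $|x|<\varepsilon/L$ the lift of $(0,x)$ ends at a point $(x,u_k(x))$. This defines a $C^1$ map $u_k$ with $u_k(0)=0$.

### The lemma

Fix $k$. Let $p(s),\xi(s)$ be $C^1$ functions on an interval satisfying (2), and let $t\mapsto f(s,t)$ be the lift of $(p(s),\xi(s))$. Write $f_s,f_t$ for the partial derivatives. Split $f_s=H+V$ with $H\in E^k$ and $V\in Y$. Since $\pi f=\pi p+t\xi$, we have

$$
f_t=X_k(f)\,\xi,\qquad H=X_k(f)\,(\pi p'+t\xi').\tag{3}
$$

**Lemma.** *Fix $s$. Suppose that $|dA(f_t,H)|\le\kappa$ for all $t\in[0,1]$ and all frames $A$ defined at $f(s,t)$. Then*

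$$
|V(s,1)|\le N_ke^{\varepsilon M_k}\big(|Ap'(s)|+\kappa\big).
$$

*Proof.* The map $f$ is $C^1$, and by (3) so is $f_t$. Hence $\partial_tf_s$ exists and equals the continuous function $\partial_sf_t$. Since $Af_t\equiv0$, the product rule gives, for each frame,

$$
\partial_t(Af_s)=\partial_t(Af_s)-\partial_s(Af_t)=dA(f_t,f_s)=dA(f_t,H)+dA(f_t,V).
$$

By (1), the function $\rho(t)=|Af_s(s,t)|$ is well defined on all of $[0,1]$. It is Lipschitz, being locally the norm of a $C^1$ function. Since $V=A^{-1}(Af_s)$ and $|f_t|<\varepsilon$, the identity above yields

$$
\rho'\le\kappa+\varepsilon M_k\,\rho\qquad\text{almost everywhere.}
$$

Thus $(e^{-\varepsilon M_kt}\rho)'\le\kappa$, and so $\rho(1)\le e^{\varepsilon M_k}(\rho(0)+\kappa)$. Finally, $\rho(0)=|Ap'(s)|$ and $|V(s,1)|\le N_k\,\rho(1)$. ∎

### Proof of (a)

Let $|x|<\varepsilon/L$, and let $v\in\mathbb R^m$ be a unit vector. Apply the lemma at $s=0$ to

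$$p(s)=0,\qquad \xi(s)=x+sv.$$

Here $p'=0$. By (3), $H=tX_k(f)v$, so we may take $\kappa=\varepsilon LK_k$. Since $f(s,1)=(x+sv,\,u_k(x+sv))$, we have

$$V(0,1)=\big(0,\ Du_k(x)v-a_k(x,u_k(x))v\big).$$

Therefore

$$
\|Du_k(x)-a_k(x,u_k(x))\|\le\varepsilon L\,K_kN_ke^{\varepsilon M_k}\longrightarrow0.\tag{4}
$$

In particular, the maps $u_k$ are uniformly Lipschitz on the ball $|x|<\varepsilon/L$. They vanish at $0$, so by Arzelà–Ascoli a subsequence converges uniformly to a map $u$. Along this subsequence, (4) shows that $Du_k\to a(\cdot,u(\cdot))$ uniformly. Hence $u$ is $C^1$, $Du(x)=a(x,u(x))$ and $u(0)=0$. Its graph is an integral manifold through $0$. ∎

### Proof of (b)

Let $W$ be an integral manifold through $0$. By the inverse function theorem, for every sufficiently small $r\in(0,\varepsilon/L)$, some open neighbourhood of $0$ in $W$ lies in $B$ and is the graph of a $C^1$ map $u$ on $\{|x|<r\}$. Fix $x$ with $|x|<r$. Apply the lemma to

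$$p(s)=(sx,u(sx)),\qquad \xi(s)=(1-s)x,\qquad 0\le s\le1.$$

The vector $p'=X(p)x$ lies in $E$ and has length at most $L|x|$. Hence $|p|+L|\xi|\le L|x|<\varepsilon$, so (2) holds, and $|Ap'|\le\varepsilon\delta_k$. By (3),

$$f_t=(1-s)X_k(f)x,\qquad H=(1-t)X_k(f)x.$$

These vectors are parallel, so we may take $\kappa=0$. Moreover $H=0$ at $t=1$, so $V(s,1)$ is the velocity of the curve $s\mapsto f(s,1)$. This curve runs from $(x,u_k(x))$ to $(x,u(x))$. Therefore

$$
|u(x)-u_k(x)|\le\varepsilon\,\delta_kN_ke^{\varepsilon M_k}\longrightarrow0.\tag{5}
$$

The maps $u_k$ do not depend on $W$. Thus any two integral manifolds through $0$ contain the graph of $\lim u_k$ over a small ball, and this graph is a neighbourhood of $0$ in both. ∎

This completes the proof of the theorem.

## Appendix. Why $M_k$ must be defined using $E^k$

This appendix is not used in the proof. Let $M_k^E$ be defined like $M_k$, but with $v\in E_p$, as printed in [1, §1.5].

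If $n=1$, then $dA$ vanishes on $Y\times Y$. Since $X_k\xi-X\xi\in Y$, we get $dA(w,X_k\xi)=dA(w,X\xi)$ for $w\in Y$. So locally $M_k$ and $M_k^E$ agree up to the factor $L$, which can be absorbed into $\varepsilon$. The theorem then holds with either constant.

For general $n$, both parts fail with $M_k^E$. In the two examples, $U$ is the open unit ball and $\mathbb C$ is identified with $\mathbb R^2$.

**Example 1: (a) fails with $M_k^E$.** Use coordinates $(x;y,z)\in\mathbb C\times\mathbb C^2$, with $x=x_1+ix_2$, so that $m=2$ and $n=4$. Put

$$\sigma=dz-x_1\,dx_2,\qquad E=\{dy=0,\ \sigma=0\}.$$

The bundle $E$ has no integral manifold, because $x_1\,dx_2$ is not closed. Let $\varphi=k^3\operatorname{Re}y$, and let $E^k$ be the kernel of the single frame

$$
A=\big(e^{-i\varphi}dy-k^{-2}dx,\ \ e^{-i\varphi}\sigma-k^{-1}dx\big).
$$

Then $E^k\to E$ uniformly, $N_k=1$, and

$$
e^{i\varphi}dA=\big(-i\,d\varphi\wedge dy,\ \ -i\,d\varphi\wedge\sigma-dx_1\wedge dx_2\big).
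$$

The forms $d\varphi,dy,\sigma$ vanish on $E$, and $dx$ vanishes on $Y$. Hence $M_k^E=0$.

Write $\omega=e^{i\varphi}dx=\omega_1+i\omega_2$. On $E^k$ we have $dy=k^{-2}\omega$, $\sigma=k^{-1}\omega$ and $d\varphi=k\omega_1$. Hence, on $E^k$,

$$
-i\,d\varphi\wedge\omega=k\,\omega_1\wedge\omega_2=k\,dx_1\wedge dx_2,
\qquad
e^{i\varphi}dA=(k^{-1}dx_1\wedge dx_2,\ 0).
$$

So $K_kN_ke^{\varepsilon M_k^E}\le 1/k\to0$, although $E$ is not integrable.

**Example 2: (b) fails with $M_k^E$.** Use coordinates $(x;y)\in\mathbb R\times\mathbb C$, with $y=y_1+iy_2$, so that $m=1$ and $n=2$. Let $a=|y_1|^{2/3}$ and $E=\{dy=a\,dx\}$. This bundle is integrable by Peano's theorem. It is not uniquely integrable, since the integral curves $y=0$ and $y=x^3/27$ meet only at the origin.

The function $g=(y_1^2+k^{-6})^{1/3}$ and its derivative $g'=\partial g/\partial y_1$ satisfy $|g-a|\le k^{-2}$ and $|g'|\le k$. Put

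$$\theta=dy-(g+i/k)\,dx,\qquad E^k=\ker\theta.$$

Then $E^k\to E$ uniformly. For each $q\in\overline U$, consider the linear function $\varphi=k\,g'(q)\,(y_1-a(q)x)$ and the frame $A=e^{i\varphi}\theta$. This frame is an isometry on $Y$, and

$$e^{-i\varphi}dA=i\,d\varphi\wedge\theta-g'\,dy_1\wedge dx.$$

The vector $v=(1,a(q))$ spans $E_q$, has length at least $1$, and satisfies $d\varphi(v)=0$. For $w\in Y$ and $w_1=dy_1(w)$, we obtain at $q$

$$
e^{-i\varphi}dA(w,v)=ikg'w_1\,(a-g-i/k)-g'w_1=ikg'(a-g)\,w_1.
$$

This has modulus at most $|w|$. By continuity, $A$ contributes at most $2$ to $M_k^E$ once it is restricted to a small neighbourhood of $q$.

Finitely many such neighbourhoods cover $\overline U$. Their frames are compatible, because they differ by rotations. For this family, $N_k=1$, $\delta_k\le2/k$ and $M_k^E\le2$. So $\delta_kN_ke^{\varepsilon M_k^E}\to0$, although uniqueness fails.
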